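\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\def\tr{\operatorname{tr}}
\def\red{{\rm red}}
\def\V{\mathbb V}
\def\HH{\mathbb H}
\def\calo{\mathcal O}

\begin{document}

\title[Slope and large relative irregularity]{On the slope of fibred surfaces with large relative irregularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f:X\to B$ be a relatively minimal fibration of genus $g\ge2$ which is not locally trivial.
For relative irregularity $q_f>g/2$, where the slope conjecture of Barja and Stoppino is known to fail,
we prove a lower bound on the slope which exceeds $8-8/g$ and increases with $q_f$.
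For $q_f=(g+1)/2$ it is sharp in genus three, and in every odd genus it determines the largest possible failure of the conjecture within a factor of two.
The bound is a case of an inequality for factors of the Jacobian with everywhere good reduction.
The factor need not be constant or unitary, and the singular fibers are arbitrary.
\end{abstract}

\maketitle

\section{Introduction}
In this paper a fibration $f:X\to B$ is a morphism with connected fibers from a smooth complex projective surface onto a smooth curve, with general fiber of genus $g\ge2$.
Unless stated otherwise, $f$ is relatively minimal and not locally trivial.
Write $\omega_f$ for the relative canonical sheaf and put
$$\chi_f=\deg f_*\omega_f,\qquad e_F=\chi_{\rm top}(F)+2g-2,\qquad e_f=\sum_Fe_F,$$
where $F$ runs over the singular fibers. Then $\chi_f>0$, $e_F>0$, and
\begin{equation}\label{noether}
12\chi_f=\omega_f^2+e_f.
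\end{equation}
The slope is $\lambda_f=\omega_f^2/\chi_f$, and the relative irregularity is $q_f=q(X)-g(B)$.
The bundle $f_*\omega_f$ is the direct sum of an ample bundle and a unitary flat bundle \cite{CD}.
The rank $u_f$ of the latter is the unitary rank, and $q_f\le u_f$.

Cornalba--Harris \cite{CH} and Xiao \cite{Xi} proved that $\lambda_f\ge4(g-1)/g$.
The following refinement was proposed in \cite{BS}.

\begin{conjecture}[Barja--Stoppino]\label{conj}
If $q_f<g-1$, then $\lambda_f\ge \frac{4(g-1)}{g-q_f}$.
\end{conjecture}

Lower bounds increasing with $q_f$ were found by Barja and Zucconi \cite{BZ}.
The bounds of Barja--Stoppino \cite{BS} and Riva--Stoppino \cite{RS} also involve the Clifford index, and \cite{RS} treats $u_f$ as well.
The closest earlier work is that of Lu and Zuo.
They proved the conjecture for hyperelliptic fibrations \cite{LZ1} and for $q_f\le g/9$ \cite{LZ2}.
In \cite{LZ2} they also proved that
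\begin{equation}\label{LZ}
\lambda_f>\frac{4(g-1)}{g-q_f/2}\qquad\text{whenever }q_f>0,
\end{equation}
and constructed, for every odd $g$, fibrations with $q_f=(g+1)/2$ and $\lambda_f=8-4/(g-1)$.
So the conjecture is false for $q_f>g/2$, and one has to ask what replaces it there.
For $q_f$ near $g/2$, the bound \eqref{LZ} is only about $16/3$.
Our first result concerns this range.

\begin{theorem}\label{main1}
Let $u=q_f$ or $u=u_f$, and assume that $k=2u-g$ is positive. Then
\begin{equation}\label{eq-main1}
\lambda_f\ \ge\ \frac{8(g-1)}{g-\dfrac{k(k+1)}{g+2k+1}}\ >\ 8-\frac8g .
\end{equation}
\end{theorem}

\begin{corollary}\label{cor}
{\rm(i)} Let $g$ be odd, and let $\lambda(g)$ be the infimum of the slopes of genus $g$ fibrations with $q_f=(g+1)/2$. Then
$$8-\frac{8(g+1)}{g^2+3g-2}\ \le\ \lambda(g)\ \le\ 8-\frac4{g-1}.$$
In particular $\lambda(3)=6$, and $\lambda(g)\to8$ as $g\to\infty$.

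{\rm(ii)} If $k>0$ and $k(k-1)>g+1$, then $X$ has positive signature.
\end{corollary}

We do not determine $\lambda(g)$ exactly for $g\ge5$, and we do not claim that \eqref{eq-main1} is sharp for $g>3$.

Our second result shows that bounds of this kind require neither a fixed part nor a flat part of the Hodge bundle.
Let $\HH$ be the variation of Hodge structure $R^1f_*\mathbb R$ over the smooth locus of $f$.
A \emph{good factor of dimension $u$} is a real subvariation $\V\subseteq\HH$ of rank $2u$ with trivial local monodromy around every singular fiber.
The fixed part is a good factor of dimension $q_f$.
The unitary summand and its conjugate give one of dimension $u_f$ (see \cite{CD}).
Any abelian subvariety of the generic Jacobian with everywhere good reduction also gives one, however much it varies in moduli. Put
\begin{equation}\label{ustar}
u^*=u\quad\text{if }u\le \frac g2,\qquad\quad u^*=\frac{u(2u+1)}{4u-g+1}\quad\text{if }u\ge \frac g2 .
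\end{equation}

\begin{theorem}\label{main2}
If $f$ has a good factor of dimension $u$, with $1\le u\le(5g+1)/6$, then
$$\lambda_f\ge\frac{4(g-1)}{g-u^*}.$$
\end{theorem}

For $u\le g/2$ this is the bound of Conjecture \ref{conj}, now for an arbitrary good factor, and it is sharp.
The condition $u\le(5g+1)/6$ always holds for $q_f$ and $u_f$, by $\lambda_f\le12$ and Xiao's estimate \cite{Xi}
\begin{equation}\label{xiao}
\omega_f^2\ge(2g-2)\,\mu_{\max}(f_*\omega_f)\ge\frac{2g-2}{g-u_f}\,\chi_f .
\end{equation}
This estimate can be stronger than \eqref{eq-main1} only when $u_f>3g/4$.
Since $u^*\ge2u/3$, Theorem \ref{main2} improves \eqref{LZ} for all $g$ and $q_f$.

The proof starts from an idea of Zhang \cite{Zh}.
He computed the height of the Gross--Schoen cycle \cite{GS} and observed that its non-negativity is a slope inequality for semi-stable fibrations.
The local estimate needed for this was proved by Cinkir \cite{Ci}.
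Zhang also considered the action of correspondences on the cycle \cite[\S2]{Zh}.
We split the class of the cycle along $\HH=\V\oplus\V^\perp$ and apply the Hodge--Riemann relations to each piece.
Most of the work then goes into the non-semi-stable fibers.
We treat them by splitting deformations, in the spirit of the Morsification conjecture of Xiao and Reid; see Enokizono \cite{En} for its relation to slope inequalities.
That conjecture is not assumed: a dimension count, together with the metric of Hain and Reed \cite{HR}, is enough.

Section \ref{sec2} reduces the theorems to three lemmas.
These are proved in Sections \ref{sec3}, \ref{sec4} and \ref{sec5}.
Section \ref{sec6} contains examples.

\section{Proof of the lower bounds}\label{sec2}
We first introduce the local invariants needed to state the three lemmas.

A \emph{fiber germ} is a proper holomorphic map $f:X\to\Delta$ from a smooth surface to a disc, with connected fibers, which is smooth away from $F=f^{-1}(0)=\sum m_iC_i$.
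For germs we allow any genus $g\ge0$, and we do not require relative minimality.
Blow up until the fiber has normal crossing support, make a base change of sufficiently divisible order $N$, normalize, and resolve minimally.
This gives $\Pi:X'\to X$ and a germ $f'$ whose central fiber $\sum C_v$ is reduced and nodal, with smooth components.
Let $G$ be its dual graph, with edges of length $1/N$. The group $\mathbb Z/N$ acts on $G$.

Let $\ell$ be the total length of $G$ and $r$ the effective resistance, extended bilinearly to real divisors on $G$.
Let $\tau=\frac14\int_G(\partial_yr(x,y))^2dy$ be the tau constant, which does not depend on $x$.
On divisors of degree zero, $E(D,D')=-\frac12r(D,D')$ is the inner product dual to the Dirichlet product on functions modulo constants.
We write $E(D)=E(D,D)$, and $\theta(D)=\sum D_v\theta(v)$ for a function $\theta$.
Define divisors $K,W$, a function $\psi$ and a number $c_F$ by
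\begin{gather*}
K_v=\omega_{f'}\cdot C_v,\qquad W_v=\Pi^*\omega_f\cdot C_v,\\
\Pi^*\omega_f=\omega_{f'}+N\sum\psi(v)C_v,\qquad c_F=\psi(K+W).
\end{gather*}
Here the two sheaves are identified canonically off the central fiber.
Then $E(K-W,D)=\psi(D)$, and $\psi(v)=1-1/m_i$ if $C_v$ dominates $C_i$.

\begin{definition}
For a divisor $\eta$ of degree one on $G$, put
\begin{align*}
\Lambda(\eta)&=9\tau-\frac\ell4+3\sum_vK_vE(v-\eta),\\
\Phi(F,\eta)&=c_F+\Lambda(\eta)+6\psi(\eta)-\frac{e_F}2.
\end{align*}
If $g\ne1$, put $\bar K=K/(2g-2)$, $\bar W=W/(2g-2)$, and
$$\Lambda=\Lambda(\bar K)=9\tau-\frac\ell4+\frac{3\,r(K,K)}{4(g-1)},\qquad
\Phi(F)=\frac{2g+1}{2g-2}c_F+\Lambda-\frac{e_F}2.$$
\end{definition}

Expanding the squares gives $\Lambda(\eta)=\Lambda+6(g-1)E(\eta-\bar K)$ and
\begin{align}
6(g-1)E(\eta-\bar K)&=6(g-1)E(\eta-\bar W)-6\psi(\eta)+\frac{3c_F}{2g-2},\label{KW}\\
\Phi(F,\eta)&=\Phi(F)+6(g-1)E(\eta-\bar W).\label{pointed}
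\end{align}
Blowing up a smooth point of the central fiber of $X'$ adds to $G$ a \emph{rational leaf}, of length $l$ say.
This raises $\tau$ by $l/4$ and $c_F$ by $l$.
It lowers $\Lambda(\eta)$ by $l$ for $\eta$ on the old graph, and it lowers $\Lambda$ by $\frac{2g+1}{2g-2}l$.
Hence $\Phi(F)$ is independent of the choices made.

Now let $F$ be a fiber of a fibration with a good factor $\V$ of dimension $u$. Put
$$a=\frac{u^*}u,\qquad b=a\,\frac{g+1}{2u+1}.$$
If $2u\le g$, then $a=1\le b$. If $2u\ge g$, then $b=2a-1$ and $\frac23\le a\le1$. In both cases
\begin{equation}\label{ab}
\tfrac23\le a\le1,\qquad b\ge2a-1,\qquad 3(a-b)\le1,\qquad u^*\ge1.
\end{equation}
The variation $\V$ extends over $B$.
By the local invariant cycle theorem, its stalk $V$ at $f(F)$ is a Hodge substructure of $H^1(F,\mathbb R)$.
Restriction is an isometric embedding $V^{1,0}\to\bigoplus_vH^{1,0}(C_v)$.
Let $\pi_v$ be the compression to $V^{1,0}$ of the projection onto the $v$-th summand.
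Thus $\pi_v\ge0$ and $\sum\pi_v=1$. Put $u_v=\tr\pi_v$ and
\begin{gather}
\eta=\frac1u\sum u_v\,v,\qquad A=\sum_vu_vE(v-\eta),\notag\\
Z=\sum_{v,w}E(v-\eta,w-\eta)\tr(\pi_v\pi_w),\notag\\
L(F)=\Lambda+6u^*(g-1)E(\eta-\bar K)-12aA+6bZ.\label{defL}
\end{gather}

\begin{lemma}\label{lem-global}
Let $f$ be a fibration, not necessarily relatively minimal, whose fibers are reduced and nodal with smooth components.
For any non-zero good factor,
$$\frac{2g+1-3u^*}{2g-2}\,\omega_f^2\ge\sum_FL(F),$$
where $L(F)$ is computed on the dual graph of $F$ itself.
\end{lemma}

\begin{lemma}\label{lem-phi}
Every relatively minimal fiber germ of genus $g\ge2$ satisfies $\Phi(F)\ge0$.
\end{lemma}

For semi-stable fibers Lemma \ref{lem-phi} follows from Cinkir's theorem \cite[Theorem 2.13]{Ci}.
The general case is the main ingredient of the next lemma.

\begin{lemma}\label{lem-local}
Under the assumptions of Theorem \ref{main2}, every singular fiber satisfies
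$$\frac{2g+1-3u^*}{2g-2}\,c_F+L(F)\ge\frac{e_F}2.$$
\end{lemma}

\begin{proof}[Proof of Theorem \ref{main2}]
Take a cover $B'\to B$, of degree $d$ say, with ramification index $N$ at every point above a critical value of $f$.
The construction above gives a fibration $f'$ over $B'$ with $\omega_f^2=\omega_{f'}^2/d+\sum c_F$.
Above each $F$ lie $d/N$ fibers, and their graphs are $G$ scaled by $N$.
So Lemma \ref{lem-global} for $f'$ (which may be locally trivial) and Lemma \ref{lem-local} give
$$(2g+1-3u^*)\,\omega_f^2\ge(g-1)e_f.$$
By \eqref{noether}, this is $(g-u^*)\omega_f^2\ge4(g-1)\chi_f$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1} and Corollary \ref{cor}]
Theorem \ref{main2} applies by \eqref{xiao}, and $2u^*=g+\frac{k(k+1)}{g+2k+1}$. This proves \eqref{eq-main1}.
Part (i) of the corollary is the case $k=1$, combined with the examples of \cite[\S5]{LZ2}.
For (ii), the bound exceeds $8$, and the signature of $X$ is $\omega_f^2-8\chi_f$.
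\end{proof}

\section{Semi-stable fibrations}\label{sec3}
In this section $f$ is as in Lemma \ref{lem-global}, and $\omega=\omega_f$.

\subsection{Preliminaries}
Let $B^\circ\subset B$ be an affine open set over which $f$ is smooth.
For a polarized variation on $B^\circ$, let $H^1_!$ be the image of $H^1_c$ in $H^1$.
It is a Hodge structure polarized by the cup product, compatibly with the Leray spectral sequence \cite{Zu}.
In all products we treat the coefficients $\V$ as classes of degree one, and we contract them by the intersection form.

Let $Y$ be a smooth projective model of the $n$-fold fiber product of $X$ over $B$.
Call $c\in H^{n+1}(Y,\V^{\otimes j})$ \emph{fiberwise trivial} if it vanishes on a desingularization of every component of every fiber.
Then $c$ vanishes on every fiber, by \cite[III, 8.2.7]{De}.
The coefficients cause no difficulty here.
Indeed, the largest local subsystem of $R^1f_*\mathbb Q$ with trivial local monodromies is a sum of isotypic components, hence a subvariation \cite[II, \S4.2]{De}.
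So $\V$ is a summand of the first cohomology of an abelian scheme over $B$, and we may pass to fiber products with that scheme.
It follows that $c$ lifts to a class with compact support over $B^\circ$.
Its Leray component $\bar c$ therefore lies in $H^1_!$, and $\bar c^{\,2}=c^2$.

Put
$$\xi=\frac\omega{2g-2}-\frac{\omega^2}{2(2g-2)^2}F,\qquad\text{so that}\quad \xi\cdot F=1,\quad\xi^2=0 .$$
On the triple product over $B^\circ$, the canonical Gross--Schoen cycle has class
$$\Delta_{123}-\Delta_{12}\xi_3-\Delta_{13}\xi_2-\Delta_{23}\xi_1+\xi_1\xi_2+\xi_1\xi_3+\xi_2\xi_3,$$
where the $\Delta$'s are the diagonals and subscripts indicate pull-backs.
It is symmetric, and it is killed by the three projections to the double product.
It extends to a cycle which is numerically trivial on the components of the fibers of a regular model \cite{GS}.
This extension is fiberwise trivial, since numerical and homological equivalence agree for $1$-cycles.
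Its Leray component is thus a symmetric Hodge class $\mu\in H^1_!(\HH^{\otimes3})$, and $\mu^2$ is the height of the cycle.

By \cite[Theorem 1.3.1 and (1.2.1)]{Zh}, for relatively minimal $f$ this height equals
$\frac{2g+1}{2g-2}(\omega^2-\sum_F\epsilon)-\sum_F\varphi$.
The graph invariants $\epsilon$ and $\varphi$ are given by \cite[\S4]{Ci}
$$\epsilon=\frac{(4g-4)\tau}g+\frac{r(K,K)}{2g},\qquad
\varphi=\frac{(5g-2)\tau}g+\frac{r(K,K)}{4g}-\frac\ell4 .$$
Hence
\begin{equation}\label{zhang}
\mu^2=\frac{2g+1}{2g-2}\,\omega^2-\sum_F\Lambda .
\end{equation}
Rational leaves do not change the right side, so \eqref{zhang} holds without minimality.

\subsection{Proof of Lemma \ref{lem-global}}
Decompose each factor of $\HH^{\otimes3}$ as $\V\oplus\V^\perp$.
This splits $\mu$ into eight orthogonal real Hodge classes.
By symmetry, the square of a piece depends only on the number $j$ of its factors $\V$. Call it $T_j$.
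The Hodge--Riemann relations give $T_j\ge0$.

There is a unique $\sigma\in H^1(X,\V)$ which restricts on a general fiber to the $H^1\otimes\V$ component of the diagonal and satisfies $f_*(\sigma\xi)=0$.
Define $H\in H^2(X,\mathbb R)$ by $\sigma^2=-2H$. Then $H\cdot F=u$ and $H\cdot C_v=u_v$.
Let $Y$ be the blow-up of $X\times_BX$ at its nodes, and consider
\begin{align*}
c_2&=\Delta_*\sigma-\sigma_1\xi_2-\xi_1\sigma_2\in H^3(Y,\V),\\
c_1&=\sigma\otimes\sigma-\xi\otimes f_*(\sigma\otimes\sigma)\in H^2(X,\V^{\otimes2}),\\
c_0&=H-u\xi\in H^2(X,\mathbb R).
\end{align*}
Over $B^\circ$, the class $c_2$ is obtained by multiplying the Gross--Schoen class by $\sigma_3$ and integrating over the third factor.
The same operation on the second factor turns $c_2$ into $c_1$, and contracting the coefficients of $c_1$ gives $-2c_0$.
Therefore
\begin{equation}\label{Tj}
\begin{gathered}
\mu^2=T_0+3T_1+3T_2+T_3,\\
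\bar c_2^{\,2}=T_1+2T_2+T_3,\qquad \bar c_1^{\,2}=T_2+T_3,\qquad \bar c_0^{\,2}\le0 .
\end{gathered}
\end{equation}
The last inequality is the Hodge index theorem for the Hodge class $\bar c_0$.

The normal bundle of the diagonal in $Y$ is $-\omega$, up to exceptional curves, and $H$ vanishes on these.
Using $\xi^2=0$ and $f_*(\sigma\xi)=0$, we get
$$c_2^2=2H\omega+8H\xi,\qquad c_1^2=4H^2+4H\xi,\qquad c_0^2=H^2-2uH\xi .$$
We now add vertical classes to make the $c_j$ fiberwise trivial.
If a class on $X$ has multidegree $D$ on a fiber, with $\deg D=0$, this correction raises its square by $E(D)$.
For $c_0$ we have $D=u(\eta-\bar K)$.
For $c_1$ we have $D=\sum(v-\bar K)\otimes\pi_v$, and the pairing on the coefficients is $-2\tr(\pi_v\pi_w)$.

The exceptional quadrics of $Y$ have no odd cohomology. The restriction of $c_2$ to $C_v\times C_w$ is
$$(\delta_{vw}-\bar K_w)\,\sigma|_{C_v}\times[{\rm pt}]+(\delta_{vw}-\bar K_v)\,[{\rm pt}]\times\sigma|_{C_w}.$$
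Represent $\sigma|_{C_v}$ by a $V$-valued $1$-cycle $\alpha_v$ avoiding the nodes, so that $\alpha_v^2=-2u_v$.
Let $D_v$ be a vertical divisor of multidegree $\bar K-v$.
The correction of $c_2$ is $\sum_v(\alpha_v\times D_v+D_v\times\alpha_v)$.
Its summands are mutually orthogonal: $\alpha_v$ and $\alpha_w$ are disjoint for $v\ne w$, and they can be moved off the singular fiber.
Each summand has square $2u_vE(v-\bar K)$.
So the correction lowers $c_2^2$ by $4\sum u_vE(v-\bar K)$.

Writing $E_0=E(\eta-\bar K)$ and using $\sum u_v(v-\eta)=0$, we obtain
\begin{align*}
\bar c_2^{\,2}&=4(g+1)H\xi+\frac{u\,\omega^2}{2g-2}-4\sum_F(A+uE_0),\\
\bar c_1^{\,2}&=4H^2+4H\xi-2\sum_F(Z+uE_0),\\
\bar c_0^{\,2}&=H^2-2uH\xi+u^2\sum_FE_0 .
\end{align*}
By \eqref{ab} and \eqref{Tj},
\begin{multline*}
\mu^2-3a\,\bar c_2^{\,2}+3b\,\bar c_1^{\,2}-12b\,\bar c_0^{\,2}\\
\ge T_0+3(1-a)T_1+3(1-2a+b)T_2+(1-3a+3b)T_3\ge0 .
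\end{multline*}
On the left side $H^2$ cancels. So does $H\xi$, because $b(2u+1)=a(g+1)$.
By \eqref{zhang} and \eqref{defL}, what remains is $\frac{2g+1-3u^*}{2g-2}\omega^2-\sum L(F)$.\qed

\section{Splitting of singular fibers}\label{sec4}

\subsection{Preliminaries}
Suppose that $F$ has normal crossing support with $n$ nodes, and put $D=F-F_\red$.
No blow-up is needed in this case, and $\omega_{f'}=\Pi^*(\omega_f-D)$.
Writing $m,m'$ for the multiplicities at a node, we have
\begin{equation}\label{nc}
\begin{gathered}
c_F=2\omega_fD-D^2,\qquad e_F-n=\omega_fD-D^2=2\big(g-p_a(F_\red)\big),\\
D^2=-\sum_{\rm nodes}\frac{(m-m')^2}{mm'},\qquad \ell=\sum_{\rm nodes}\frac{\gcd(m,m')^2}{mm'} .
\end{gathered}
\end{equation}

For any germ with $g\ge1$, define $\chi_F$ by requiring that a generator of $\det f_*\omega_f$ be $t^{-\chi_F}$ times a generator of $\det f'_*\omega_{f'}$, where $t$ is the coordinate on $\Delta$.
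The local Noether formula \cite{Sa} gives
\begin{equation}\label{locnoether}
12\chi_F=c_F+e_F-\ell .
\end{equation}

In the rest of this section, germs are relatively minimal of genus $g\ge2$.
A \emph{deformation} of a germ is a holomorphic family of proper maps $f_s:X_s\to\Delta$ from smooth surfaces, with $f_0=f$, the disc being shrunk if necessary.
For small $s$ the singular fibers $F'$ of $f_s$ are relatively minimal, and $\sum e_{F'}=e_F$.

\begin{lemma}\label{semicont}
For any deformation, $\limsup_{s\to0}\sum_{F'}\Phi(F')\le\Phi(F)$.
\end{lemma}
\begin{proof}
The Hain--Reed metric \cite{HR} induces a smooth metric on the determinant of the Hodge bundle over $\mathcal M_g$, with semi-positive curvature \cite{Ha}.
By de Jong and Shokrieh \cite[Theorem C]{dJS}, in a semi-stable degeneration the logarithm of the norm of a generator is $-\lambda(G)\log|t|+O(1)$, where
$$\lambda(G)=\frac{g-1}{6(2g+1)}\varphi+\frac{\epsilon+\ell}{12}=\frac{g-1}{6(2g+1)}\Lambda+\frac\ell{12}.$$
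The last expression is unchanged by rational leaves.

Choose a generator of $\det f_{s*}\omega_{f_s}$ which is holomorphic in $(t,s)$, and let $w_s(t)$ be minus the logarithm of its norm.
Then $w_s$ is subharmonic off the critical values.
Near the critical value $t'$ of $F'$ it equals $\nu(F')\log|t-t'|+O(1)$, where $\nu(F')=\chi_{F'}+\lambda(G_{F'})$.
Hence the flux of $w_s$ through a fixed circle $|t|=\rho$ is at least $2\pi\sum\nu(F')$.
This flux is continuous in $s$, and for $s=0$ it tends to $2\pi\nu(F)$ as $\rho\to0$.
So $\limsup\sum\nu(F')\le\nu(F)$.
The lemma follows, since \eqref{locnoether} gives
$$12(2g+1)\,\nu(F)=(2g-2)\Phi(F)+3g\,e_F.\qedhere$$
\end{proof}

\subsection{Proof of Lemma \ref{lem-phi}}
Suppose that the lemma is false in genus $g$.
Choose a counterexample $F$ with $e_F$ minimal, and among these one with $\sum m_i$ minimal.

Consider any deformation, and let $s$ be small.
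By Lemma \ref{semicont}, some singular fiber $F_s$ of $f_s$ is a counterexample.
By minimality of $e_F$, it is the only singular fiber.
Its components specialize to non-zero effective cycles supported on $F$.
By minimality of $\sum m_i$, each of them specializes to a single reduced component.
Distinct components have distinct classes in $H_2(X_s)=H_2(X)$, so their specializations are distinct. Thus:
\begin{itemize}
\item[$(*)$] $F_s$ is again a minimal counterexample, and its components specialize bijectively to those of $F$, with the same multiplicities.
\end{itemize}

\smallskip\noindent{\sc Step 1:} \emph{we may assume that $F_\red$ is nodal.}
In a Milnor ball around each singular point of $F_\red$, write $f=\prod h_i^{m_i}$ with $h_i$ irreducible.
Put $f_s=\prod(h_i+sl_i)^{m_i}$, with general affine functions $l_i$.
Near the boundary of the ball, each branch is an annulus with a neighborhood in which $f=x^jy^m$, where $y=0$ defines the annulus.
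There $f_s=x^jy_s^m$, for a coordinate $y_s$ close to $y$.
Regluing the balls by $(x,y_s)\mapsto(x,y)$ gives a deformation.

For general small $s$, the fiber $f_s^{-1}(0)$ has normal crossing support. If it is singular, it is $F_s$.
If it is smooth, then $F$ is reduced with unibranch singularities, and all critical points of $f_s$ are non-degenerate.
In both cases we replace $F$ by $F_s$.

\smallskip\noindent{\sc Step 2:} \emph{in the notation of \eqref{nc},}
\begin{equation}\label{atom}
\omega_fD+D^2\ge2n-2 .
\end{equation}
Let $J$ be the Jacobian ideal of $f$, and let $T=\calo_X/J$.
The ideal $J$ is the product of $\calo(-D)$ and the ideal of the nodes.
Hence $\chi(T)=n-\frac12(\omega_fD+D^2)$.
Suppose that $\chi(T)\ge2$.

Embed $X$ in $\mathbb P^M\times\Delta$ with $R^1f_*\calo(1)=0$, and let $\mathcal N$ be the normal bundle.
The sequence $T_{\mathbb P^M}|_X\to\mathcal N\to T\to0$ and the Euler sequence show that
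$H^0(\mathcal N)\to H^0(T)$ is surjective and that $H^1(\mathcal N)=H^1(T)$.
Near $[F]$, the Hilbert scheme of $\mathbb P^M$ is the zero scheme of a holomorphic map germ
$\Theta:H^0(\mathcal N|_F)\to H^1(\mathcal N|_F)$; see \cite[I.2]{Ko}.
The family $f$ is an arc $\gamma(t)$ in this scheme.
Modulo $t^j$, the matrix $d\Theta(\gamma(t))$ has kernel $H^0(\mathcal N|_{jF})$.
Counting dimensions, its cokernel modulo $t^j$ has dimension $h^1(\mathcal N|_{jF})$.
So its cokernel over $\mathbb C\{t\}$ has length $h^1(T)$.

Put this matrix in Smith normal form, and apply the implicit function theorem to bounded holomorphic arcs on a small disc.
The solutions of $\Theta\circ\gamma'=0$ near $\gamma$ are then cut out by $h^1(T)$ equations in a Banach manifold.
The tangent space of this manifold consists of the bounded sections of $f_*\mathcal N$, and it surjects onto $H^0(T)$.
Restrict the equations to a submanifold through $\gamma$ whose tangent space maps isomorphically onto $H^0(T)/\mathbb C\cdot1$.
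Its dimension is $h^0(T)-1>h^1(T)$, so the solutions in it contain a curve through $\gamma$.
We obtain a deformation which, in suitable local coordinates, has the form
$$f_s=f+s^j\phi+O(s^{j+1}),$$
where the local functions $\phi$ define a non-constant section of $T$.

By $(*)$, the curves $(F_s)_\red$ form a flat deformation of the nodal curve $F_\red$ with constant Euler number. So no node is smoothed.
Let $t(s)$ be the critical value of $f_s$.
Then $f_s-t(s)$ is locally a fixed monomial in coordinates depending holomorphically on $s$.
Hence $\partial_s(f_s-t(s))$ lies in the Jacobian ideal of $f_s$, and the quotient by this ideal is flat over the $s$-disc.
Divide by the lowest power of $s$ and set $s=0$.
Since $T\ne0$, we find that $t(s)=O(s^j)$ and that $\phi$ is constant in $H^0(T)$.
This contradiction proves \eqref{atom}.

\smallskip\noindent{\sc Step 3:} \emph{conclusion.}
If $D=0$, then $n=1$ by \eqref{atom}, so $c_F=0$ and $e_F=1$.
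Here $\Lambda=\frac12$ for a non-separating node, and $\Lambda\ge2$ for a separating node. So $\Phi(F)\ge0$.

Let $D\ne0$. If $D^2<0$, then $n\ge1$ and $\omega_fD\ge2n-1$.
If $D^2=0$, then $F$ is a multiple of $F_\red$ and $\omega_fD\ge\max\{2,2n-2\}$.
In both cases $\omega_fD\ge n$.
Moreover $\ell\le n$ by \eqref{nc}, so $c_F\ge\ell$.
Removing the rational leaves makes $K$ effective, and this shows that $\Lambda\ge-\frac{2g+1}{2g-2}\ell$.
Therefore
$$\Phi(F)\ge c_F-\ell-\frac{e_F}2\ge\frac32(\omega_fD-n)-\frac{D^2}2\ge0 .$$
This contradicts the choice of $F$.\qed

\section{Singular fibers and good factors}\label{sec5}
We deduce Lemma \ref{lem-local} by applying Lemma \ref{lem-phi} to an auxiliary fiber with rational components.
That fiber need not be relatively minimal.
Some of its exceptional curves come from separating nodes, and they require the following estimate.

\subsection{An inequality for separating nodes}
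\begin{lemma}\label{bridge}
Let $1\le u\le(5g+1)/6$, and let $g=g_1+g_2$ with $g_1,g_2\ge1$.
Let $P,P_1$ be orthogonal projections of $\mathbb C^g$ of ranks $u,g_1$.
Put $x=\tr(PP_1)/u$ and $t=ux-\tr\big((PP_1)^2\big)$. Then
\begin{multline*}
Q:=g_1(1-x)^2+g_2x^2-\big(\tfrac12-x\big)^2-ux(1-x)-(2a-1)t\\
+(u^*-1)(g-1)\Big(x-\frac{2g_1-1}{2g-2}\Big)^2\ge0 .
\end{multline*}
\end{lemma}
\begin{proof}
The number $t$ is unchanged if $P$ or $P_1$ is replaced by the complementary projection.
So we may assume $g_1\le g/2$. Put
$$p=g-u,\quad k=2u-g,\quad n=\min\{u,p\},\quad\delta=u-u^*,\quad C=u+(g-1)u^*,$$
and write $y=\frac12-\frac{g_1}g$ and $x=\frac{g_1}g+d$. Then
$$Q=p\big(\tfrac14-y^2\big)-\frac{p+\delta}{g-1}y^2-2\delta yd+Cd^2-(2a-1)t .$$
Apply Cauchy--Schwarz to the eigenvalues of $PP_1$, or of $(1-P)P_1$. This gives
\begin{equation}\label{tbound}
t\le ux-\frac{(ux)^2}{g_1}\qquad\text{and}\qquad t\le\frac n4-\frac{(ny\mp ud)^2}n,
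\end{equation}
with the sign $-$ if $n=u$, and $+$ otherwise. The two bounds coincide when $g_1=n$.

Suppose first that $g_1\le n$. We substitute the first bound in $Q$, and show that the result is non-negative for all real $d$.
The coefficient of $d^2$ is at least $C$.
The coefficient of $d$ is $\beta/g$, where $\beta=uk$ if $k\le0$, and $\beta=\delta(2g_1+1)$ if $k>0$.
So the minimum over $d$ is at least $h(g_1)/4g^2$, where
$$h(g_1)=4pg_1(p+2\delta-g_1)-\frac{p+\delta}{g-1}(g-2g_1)^2-\frac{\beta^2}C .$$
As $h$ is concave, it suffices to check $g_1=1$ and $g_1=n$.

If $k\le0$, then $\delta=0$, $\beta^2/C\le k^2/2$ and $|k|\le p-1$. Hence
$$h(1)\ge2p(p-1)-\tfrac12(p-1)^2\ge0,\qquad h(u)\ge4pu|k|-\tfrac32k^2\ge0 .$$

If $k>0$, then $p\ge1$ and $k\le4p+1$, and $\delta=uk/(2p+3k+1)$ lies between $k/3$ and $u/3$.
Thus $C\ge gu^*\ge6\delta^2$, and we may replace $\beta^2/C$ by $(2g_1+1)^2/6$.
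The resulting expression increases with $\delta$, because $g-1\le6p$. So we may also replace $\delta$ by $k/3$.
Using $(p+k/3)/(g-1)\le2/3$, we get
$$h(1)\ge2p^2-p+pk+k-\frac{k^2}3-\frac{13}6,\qquad h(p)\ge\frac23k(4p^2-k)-\frac{(2p+1)^2}6 .$$
The first bound is concave in $k$.
Its values at $k=1$ and $k=4p+1$ are $2p^2-\frac32$ and $\frac23(p+1)^2-\frac{13}6$, and both are positive.
The second bound is needed only for $p\ge2$. It is then positive, because $k(4p^2-k)\ge4p^2-1$.

Suppose now that $g_1>n$. The second bound in \eqref{tbound} gives
$$Q\ge\tfrac14\big(p-(2a-1)n\big)+Q_2(y,d),$$
where the constant is non-negative and $Q_2$ is a quadratic form independent of $g_1$.
By the case $g_1=n$, the right side is non-negative for $y=y_0:=\frac12-\frac ng$ and all real $d$.
By homogeneity of $Q_2$, the same holds for $0\le y\le y_0$.
\end{proof}

\subsection{An auxiliary fiber}
Let $F=\sum m_iC_i$ be as in Lemma \ref{lem-local}, and let $\gamma_i$ be the geometric genus of $C_i$.
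Suppose that $k_i$ components $C_v$ dominate $C_i$.
Each is a cyclic cover of degree $n_i=m_i/k_i$ of the normalization of $C_i$.
The classes in $V$ are pulled back from $X$.
So $\pi_v$ is the same for these $k_i$ components, and $\pi_v=0$ if $\Pi$ contracts $C_v$.
In particular $\eta$ is invariant under $\mathbb Z/N$.
For $v$ over $C_i$, put
$$\pi_i=k_i\pi_v,\qquad u_i=\tr\pi_i,\qquad R_i=E(v-\eta).$$
The $\pi_i$ are the compressions of the coordinate projections for an isometric embedding
\begin{equation}\label{embed}
V^{1,0}\hookrightarrow\bigoplus\nolimits_i\mathbb C^{\gamma_i}.
\end{equation}
In particular $u_i\le\gamma_i$.

\begin{lemma}\label{aux}
There is a fiber germ $F^\flat$ of genus $g^\flat=g-\sum k_i\gamma_i$ with the following properties.
\begin{enumerate}
\item[(i)] $F^\flat$ arises from $F$ by replacing each $C_i$ with a rational curve $C_i^\flat$, keeping the multiplicities and the configuration at the singular points of $F_\red$.
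If $n_i\ge2$, one also attaches to $C_i^\flat$, at distinct smooth points, $\gamma_i$ rational $(-n_i)$-curves of multiplicity $k_i$,
and $\gamma_i$ chains of $(-2)$-curves with multiplicities $m_i-k_i,\,m_i-2k_i,\dots,k_i$.
\item[(ii)] Its graph $G^\flat$ is obtained equivariantly from $G$ by attaching trees of rational leaves.
\item[(iii)] Every $(-1)$-curve in $F^\flat$ is a curve $C_i^\flat$ with $\gamma_i\ge1$ and $k_i=m_i$.
\item[(iv)] $\Phi(F,\eta)=\Phi(F^\flat,\eta)+6\sum_i\gamma_i\big(1-\frac1{m_i}+\varepsilon_i+k_iR_i\big)$,
where $\varepsilon_i\ge0$. If $k_i=m_i$, then $\varepsilon_i=(m_i-1)(m_i-2)/2m_i$.
\end{enumerate}
\end{lemma}
\begin{proof}
Consider the normalized base change of the normal crossing model, before its singularities are resolved.
Its central fiber is a nodal curve with an action of $\mathbb Z/N$.
Replace each component over $C_i$, equivariantly, by a cyclic cover of $\mathbb P^1$ of degree $n_i$ with the same local monodromies at the nodes.
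If $n_i\ge2$, give this cover $\gamma_i$ further pairs of branch points, with monodromies $1$ and $-1$.
The cover exists because the old local monodromies add up to zero, and it is connected.
Its genus is smaller by $\gamma_i$ than that of the old component.

Glue the components as before, and smooth the curve equivariantly with the same local models at the nodes.
This is possible because deformations of nodal curves are unobstructed and surject onto the deformations of the nodes, also in the presence of a finite group.
The quotient by $\mathbb Z/N$ is unchanged near the old nodes.
At the new branch points it has singularities of types $\frac1{n_i}(1,1)$ and $\frac1{n_i}(1,-1)$.
Resolve these, and undo the initial blow-ups. This gives (i) and (ii).

If $n_i\ge2$, then $(C_i^\flat)^2=C_i^2-\gamma_i$.
For $\gamma_i\geq 1$, this can be a $(-1)$-curve only if $F$ is a multiple of a smooth elliptic curve, which is excluded by $g\ge2$.
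As $F$ contains no $(-1)$-curve, (iii) follows.

By \eqref{nc}, on a normal crossing model we have
$$c_F-\frac{e_F}2=3\big(g-p_a(F_\red)\big)+D^2-\frac n2 .$$
The initial blow-ups change $c_F-e_F/2$ by the same amount for $F$ and $F^\flat$, and $\psi(\eta)$ is the same for both.
Each unit of $\gamma_i$ lowers $g-p_a(F_\red)$ by $k_i-1$.
Through the drop in the genera of the $C_v$, it lowers $\Lambda(\eta)$ by $6k_iR_i$.
If $n_i\ge2$, it also lowers $D^2$ by $n_i-1$, adds $n_i$ nodes, and adds rational leaves of total length one.
So the total drop in $\Phi$ per unit of $\gamma_i$ is
$$6k_iR_i+3(m_i-1)\quad\text{if }n_i=1,\qquad 6k_iR_i+3(k_i-1)+\tfrac32n_i\quad\text{if }n_i\ge2 .$$
This gives (iv). Indeed, for $n_i\ge2$ the number $3(k_i-1)+\frac32n_i$ is at least $6$ if $k_i\ge2$, and it equals $\frac32m_i\ge6(1-1/m_i)$ if $k_i=1$.
\end{proof}

Contract $F^\flat$ to a relatively minimal fiber $F_0$.
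Let $\mathcal E_j$ be the total transforms in $F^\flat$ of the exceptional curves of the successive blow-ups.
Write $\Pi^*\mathcal E_j=N\sum\theta_j(v)C_v$, and put $x_j=\theta_j(\eta)$.
The $\theta_j$ are invariant functions on $G^\flat$.
They are orthonormal for the Dirichlet product, since $\mathcal E_j\cdot\mathcal E_{j'}=-\delta_{jj'}$.
Over $C_i^\flat$, the value of $\theta_j$ is the multiplicity of $C_i^\flat$ in $\mathcal E_j$ divided by $m_i$.

\begin{lemma}\label{flat}
$\frac16\Phi(F^\flat,\eta)\ge\sum_j\big(g^\flat x_j^2-(\frac12-x_j)^2\big)$.
\end{lemma}
\begin{proof}
The $j$-th blow-up lowers $c_F$ by one, raises $e_F$ by one, and adds $\theta_j$ to $\psi$.
So $\Phi(F^\flat,\eta)=\Phi(F_0,\eta)+\sum(6x_j-\frac32)$, and we must show that
$$\Phi(F_0,\eta)\ge6(g^\flat-1)\sum x_j^2 .$$
Let $W_0$ be the divisor $W$ of $F_0$. Then $\theta_j(W_0)=0$.

If $g^\flat\ge2$, use \eqref{pointed}, Lemma \ref{lem-phi} and Bessel's inequality.

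If $g^\flat=0$, then $F_0$ is smooth and $\Phi(F_0)=0$.
The divisor $\eta-\bar W_0$ is the multidegree of a real combination of the $\Pi^*\mathcal E_j$.
So $E(\eta-\bar W_0)=\sum x_j^2$, and \eqref{pointed} gives equality.

If $g^\flat=1$, then $W_0=0$, so $\psi+\frac12r(K,\cdot)$ is constant. Hence $\Phi(F_0,\eta)$ is independent of $\eta$.
We may therefore move $\eta$ off the rational leaves and remove them.
The graph is now a circle or a point, with $K=0$, $c_{F_0}=0$ and $\Lambda(\eta)=\ell/2$.
The function $\psi$ is constant, and $\psi\ge\chi_{F_0}$ because a generator of the Hodge bundle is a regular section of the relative canonical sheaf.
By \eqref{locnoether}, $\Phi(F_0,\eta)=6(\psi-\chi_{F_0})\ge0$.
\end{proof}

\subsection{Proof of Lemma \ref{lem-local}}
Let $\Psi$ be the left side minus the right side in Lemma \ref{lem-local}.
By \eqref{KW} and \eqref{pointed},
\begin{equation}\label{Psi}
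\frac\Psi6=\frac{\Phi(F,\eta)}6+(u^*-1)(g-1)E(\eta-\bar W)-u^*\psi(\eta)-2aA+bZ .
\end{equation}
Here $u^*\psi(\eta)\le\sum\gamma_i(1-1/m_i)$ and $bZ\ge(2a-1)Z$.

For an invariant function $\theta$ on $G^\flat$, put $z_i(\theta)=\theta(v-\eta)$ with $v$ over $C_i$, and
$$q(\theta)=\sum_i(\gamma_i-2au_i)z_i^2+(2a-1)\tr\Big(\big(\textstyle\sum_iz_i\pi_i\big)^2\Big).$$
Let $z$ be the operator on $\bigoplus\mathbb C^{\gamma_i}$ which is multiplication by $z_i$ on the $i$-th summand.
Write it in blocks with respect to the subspace \eqref{embed} and its orthogonal complement.
In Hilbert--Schmidt norms,
$$q(\theta)=2(1-a)\|z_{12}\|^2+\|z_{22}\|^2\ge0 .$$

Complete the $\theta_j$ to an orthonormal basis $\{\theta\}$ of the invariant functions on the vertices, modulo constants.
Then $Z=\sum_\theta\tr\big((\sum_i z_i\pi_i)^2\big)$ and $R_i=\rho_i+\sum_\theta z_i(\theta)^2$.
Here $\rho_i=E(v-\bar v)$, where $\bar v$ is the average of the orbit of $v$. Note that $\rho_i=0$ if $k_i=1$.
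Insert Lemmas \ref{aux}\,(iv) and \ref{flat} in \eqref{Psi}.
The basis elements other than the $\theta_j$ contribute non-negative terms, which we discard. We obtain
\begin{equation}\label{budget}
\frac\Psi6\ge\sum_i\gamma_i\big(\varepsilon_i+(k_i-2)\rho_i\big)+\sum_jQ_j,
\end{equation}
where every term of the first sum is non-negative, and
\begin{multline*}
Q_j=g^\flat x_j^2-\big(\tfrac12-x_j\big)^2+q(\theta_j)+\sum_i\gamma_i(k_i-1)z_i(\theta_j)^2\\
+(u^*-1)(g-1)\,\theta_j(\eta-\bar W)^2 .
\end{multline*}

Each $\mathcal E_j$ contains a $(-1)$-curve $C_i^\flat$. We will assign $j$ to one such $i$.
Put $m=m_i$, and let $y$ be the value of $\theta_j$ over $C_i^\flat$.
By Lemma \ref{aux}\,(iii), $Q_j\ge(m-1)(y-x_j)^2-(\frac12-x_j)^2$. Hence
\begin{equation}\label{Qj}
Q_j\ge0\ \text{ if }m=2,\ y=\tfrac12;\qquad Q_j\ge-\frac{m-1}{m-2}\big(\tfrac12-y\big)^2\ \text{ if }m\ge3 .
\end{equation}
A blow-up at a smooth point of the support of a fiber creates a node.
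Call it \emph{persistent} if this node is not blown up afterwards.

\smallskip\noindent{\sc Case 1:} \emph{the $j$-th blow-up is not persistent.}
If its center is a singular point of the support, choose any $(-1)$-curve in $\mathcal E_j$.
Otherwise choose one lying over the node which it creates.
In both cases $0<y<1$. So $m\ge2$ and $\frac1m\le y\le1-\frac1m$, and \eqref{Qj} gives $Q_j\ge-\varepsilon_i/2m$.

Along the chain of blow-ups leading to $C_i^\flat$, the multiplicities of the exceptional curves in the fiber do not decrease.
They increase strictly at each singular center, and the first is at least two if its center is singular.
So at most $m-1$ centers in this chain are singular.
Each smooth center assigned to $i$ in this case is immediately followed by a singular one.
Thus at most $2(m-1)$ such indices are assigned to $i$, and their total is at least $-\varepsilon_i$.

\smallskip\noindent{\sc Case 2:} \emph{it is persistent, with center on a component of multiplicity $M\ge2$.}
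Choose any $(-1)$-curve in $\mathcal E_j$. Then $y=1/M$ and $M\le m$, so \eqref{Qj} gives
$$Q_j\ge-(m-2)\frac{M-1}{M^2}.$$
Near $\mathcal E_j$ the coordinate of the base is an $M$-th power.
So the node lifts to $M$ separating segments of length $1/M$, which are permuted transitively.
The current of $v-\bar v$ is $1-1/M$ through one of them and $1/M$ through each of the others.
They contribute $(M-1)/M^2$ to $\rho_i$, and distinct indices $j$ give distinct segments.
So the total of these indices assigned to $i$ is at least $-(k_i-2)\rho_i$.

\smallskip\noindent{\sc Case 3:} \emph{it is persistent, with center on a reduced component.}
The node is then a separating node between two reduced components.
By Lemma \ref{aux}\,(i), it is also such a node of $F$.
Let $g_1$ be the genus of the side of $F$ corresponding to $\mathcal E_j$, and put $g_2=g-g_1$.
Both are positive, because $\omega_f$ is nef.
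The sum of the $k_i\gamma_i$ is $g_1$ over the first side and $g_2-g^\flat$ over the second.
The function $\theta_j$ is $1$ on the first side and $0$ on the second, and $\theta_j(W)=2g_1-1$.
Use \eqref{embed} to embed $V^{1,0}$ in $\mathbb C^{g_1}\oplus\mathbb C^{g_2}$, and let $P,P_1$ be the projections onto $V^{1,0}$ and $\mathbb C^{g_1}$.
Then $Q_j$ is the number $Q$ of Lemma \ref{bridge}, with $x=x_j$. So $Q_j\ge0$.

\smallskip
Since $\gamma_i\ge1$ for every $i$ to which an index is assigned, the right side of \eqref{budget} is non-negative.\qed

\section{Examples}\label{sec6}
The fibrations of Lu and Zuo used in Corollary \ref{cor} show that the constant $8$ in Theorem \ref{main1} cannot be raised.
The two examples below concern Theorem \ref{main2}.

\begin{example}
The following classical construction attains the bound for all $1\le u\le g/2$.
Let $\Gamma$ be a double cover of $\mathbb P^1$ of genus $u$.
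On $\Gamma\times\mathbb P^1$ take a line bundle $\mathcal L$ of bidegree $(g+1-2u,1)$ whose square is globally generated.
Let $X$ be the double cover branched along a smooth member of $|\mathcal L^{2}|$.
The projection $f:X\to\mathbb P^1$ has genus $g$, and $\omega_f$ is the pull-back of a bundle of bidegree $(g-1,1)$.
Thus $q_f=u$, $\omega_f^2=4(g-1)$ and $\chi_f=g-u$.
\end{example}

\begin{example}
A good factor can be larger than the unitary part.
Let $h:Y\to B$ be a smooth non-isotrivial fibration of genus $u$.
Let $X\to Y$ be the double cover branched along a smooth member of $|\mathcal L^{2}|$, with $\mathcal L$ very ample.
Then $R^1h_*\mathbb R$ is a good factor of dimension $u$ of the induced fibration $f$.
On the other hand $f_*\omega_f=h_*\omega_h\oplus h_*(\omega_h\otimes\mathcal L)$, and the second summand is ample.
Hence $u_f=u_h<u$.
\end{example}

\begin{thebibliography}{LZ2}
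\bibitem[BS]{BS} M. A. Barja and L. Stoppino, \emph{Linear stability of projected canonical curves with applications to the slope of fibred surfaces}, J. Math. Soc. Japan 60 (2008).
\bibitem[BZ]{BZ} M. A. Barja and F. Zucconi, \emph{On the slope of fibred surfaces}, Nagoya Math. J. 164 (2001), 103--131.
\bibitem[CD]{CD} F. Catanese and M. Dettweiler, \emph{Answer to a question by Fujita on variation of Hodge structures}, Adv. Stud. Pure Math. 74 (2017).
\bibitem[Ci]{Ci} Z. Cinkir, \emph{Zhang's conjecture and the effective Bogomolov conjecture over function fields}, Invent. Math. 183 (2011), 517--562.
\bibitem[CH]{CH} M. Cornalba and J. Harris, \emph{Divisor classes associated to families of stable varieties, with applications to the moduli space of curves}, Ann. Sci. \'Ecole Norm. Sup. 21 (1988).
\bibitem[dJS]{dJS} R. de Jong and F. Shokrieh, \emph{Jumps in the height of the Ceresa cycle}, arXiv:2104.10060.
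\bibitem[De]{De} P. Deligne, \emph{Th\'eorie de Hodge II, III}, Publ. Math. IH\'ES 40 (1971) and 44 (1974).
\bibitem[En]{En} M. Enokizono, \emph{Slope inequality of fibered surfaces, Morsification conjecture and moduli of curves}, arXiv:2307.04311.
\bibitem[GS]{GS} B. Gross and C. Schoen, \emph{The modified diagonal cycle on the triple product of a pointed curve}, Ann. Inst. Fourier 45 (1995).
\bibitem[Ha]{Ha} R. Hain, \emph{Normal functions and the geometry of moduli spaces of curves}, Handbook of Moduli I, International Press, 2013.
\bibitem[HR]{HR} R. Hain and D. Reed, \emph{On the Arakelov geometry of moduli spaces of curves}, J. Differential Geom. 67 (2004).
\bibitem[Ko]{Ko} J. Koll\'ar, \emph{Rational curves on algebraic varieties}, Springer, 1996.
\bibitem[LZ1]{LZ1} X. Lu and K. Zuo, \emph{On the slope of hyperelliptic fibrations with positive relative irregularity}, Trans. Amer. Math. Soc. 369 (2017), 909--934.
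\bibitem[LZ2]{LZ2} X. Lu and K. Zuo, \emph{On the slope conjecture of Barja and Stoppino for fibred surfaces}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) 19 (2019), 1025--1064.
\bibitem[RS]{RS} E. Riva and L. Stoppino, \emph{The slope of fibred surfaces: unitary rank and Clifford index}, Proc. London Math. Soc. 124 (2022).
\bibitem[Sa]{Sa} T. Saito, \emph{Conductor, discriminant, and the Noether formula of arithmetic surfaces}, Duke Math. J. 57 (1988).
\bibitem[Xi]{Xi} G. Xiao, \emph{Fibered algebraic surfaces with low slope}, Math. Ann. 276 (1987).
\bibitem[Zh]{Zh} S.-W. Zhang, \emph{Gross--Schoen cycles and dualising sheaves}, Invent. Math. 179 (2010).
\bibitem[Zu]{Zu} S. Zucker, \emph{Hodge theory with degenerating coefficients: $L_2$ cohomology in the Poincar\'e metric}, Ann. of Math. 109 (1979).
\end{thebibliography}

\end{document}
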